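\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{conj}{Splitting Conjecture}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\av}[1]{\big\langle #1\big\rangle}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sums}{\sideset{}{^*}\sum}
\begin{document}
\title[The splitting of the fourth moment]{On the splitting of the fourth moment of Dirichlet $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The hybrid Euler--Hadamard formula factors $L(1/2,\chi)$ into a product over the primes up to $X$ and a product over zeros. Bui and Keating showed that the fourth moment over primitive characters modulo $q$ splits accordingly when $X\ll(\log\log q)^{2-\delta}$. We prove this unconditionally for $X\le c(\log q\log\log q)^2$, which contains the range they conjectured, and we show that it fails when $X$ is a small power of $q$. On the Generalized Riemann Hypothesis we obtain the range $X\le(\log q)^{9.3}$ for every modulus, and the optimal range $X=q^{o(1)}$ for all but $O(Q^{0.91})$ moduli $q\le Q$.
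\end{abstract}
\maketitle

\section{Introduction}

Let $q\not\equiv2\pmod 4$, and write
\[
\langle F\rangle=\frac1{\varphi^*(q)}\sums_{\chi\ (\mathrm{mod}\ q)}F(\chi)
\]
for the mean of $F$ over the $\varphi^*(q)$ primitive characters modulo $q$. This paper concerns the way in which primes and zeros combine to produce the formula
\begin{equation}\label{fourth}
\av{|L(\tfrac12,\chi)|^4}\sim\frac1{2\pi^2}\prod_{p|q}\frac{(1-1/p)^3}{1+1/p}(\log q)^4,
\end{equation}
due to Heath-Brown \cite{HB} for most $q$ and to Soundararajan \cite{S1} for all $q$.

Gonek, Hughes and Keating \cite{GHK} introduced a hybrid product for $\zeta(s)$ in order to bring the primes into the random matrix model of Keating and Snaith \cite{KS}. Its analogue for a primitive character \cite[Theorem 1]{BK} is
\begin{equation}\label{hybrid}
L(\tfrac12,\chi)=P_X(\chi)Z_X(\chi)\big(1+O((\log X)^{-2})\big),
\end{equation}
with an absolute implied constant, where
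\begin{gather*}
P_X(\chi)=\exp\bigg(\sum_{n\le X}\frac{\Lambda(n)\chi(n)}{\sqrt n\log n}\bigg),\\
Z_X(\chi)=\exp\bigg(-\sum_\rho\int_0^\infty u(x)E_1\big((\tfrac12-\rho)\log X\log x\big)dx\bigg).
\end{gather*}
Here $\rho$ runs over the non-trivial zeros, $E_1$ is the exponential integral, and $u$ is a smooth probability density on $[e^{1-1/X},e]$. The model rests on the following prediction \cite[Conjecture 3]{BK}.

\begin{conj}
If $k\ge0$ is fixed and $X,q\to\infty$ with $X\ll(\log q)^{2-\varepsilon}$, then
$\av{|L(\frac12,\chi)|^{2k}}\sim\av{|P_X|^{2k}}\av{|Z_X|^{2k}}$.
\end{conj}

We study the case $k=2$. With $\gamma_0$ denoting Euler's constant, put
\[
\cP=\frac6{\pi^2}\prod_{\substack{p|q\\p\le X}}\frac{(1-1/p)^3}{1+1/p}(e^{\gamma_0}\log X)^4,\qquad
\cZ=\frac1{12}\prod_{\substack{p|q\\p>X}}\frac{(1-1/p)^3}{1+1/p}\bigg(\frac{\log q}{e^{\gamma_0}\log X}\bigg)^4.
\]
The right side of \eqref{fourth} is $\cP\cZ$, so the fourth moment splits whenever
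\begin{equation}\label{goal}
\av{|P_X|^4}\sim\cP\qquad\text{and}\qquad\av{|Z_X|^4}\sim\cZ.
\end{equation}
Bui and Keating \cite[Theorems 2 and 4]{BK} proved the first formula for $X\ll(\log q)^{2-\delta}$, but the second only for $X\ll(\log\log q)^{2-\delta}$. Yiasemides \cite{Yi} has treated the function field analogue. For $\zeta(s)$ at height $T$, Heap \cite{He} showed that the fourth moment splits for $X\le10^{-4}(\log T\log\log T)^2$, and on the Riemann Hypothesis for $X\le(\log T)^{\sqrt5-\varepsilon}$.

Our first result settles the case $k=2$ of the conjecture. It is the $q$-analogue of Heap's unconditional theorem.

\begin{theo}
There is an absolute constant $c>0$ such that \eqref{goal} holds as $X,q\to\infty$ with $X\le c(\log q\log\log q)^2$.
\end{theo}

\textbf{Remark 1}.\quad If $X=(\log q\log\log q)^2$ and $\chi(p)=1$ for all $p\le X$, then $|P_X(\chi)|^4=q^{4+o(1)}$. So \eqref{goal} with $c=1$ would bound the least quadratic non-residue modulo a large prime $q$ by $(\log q\log\log q)^2$. This is nearly the classical bound under the Generalized Riemann Hypothesis (GRH).

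\medskip
One may then ask for the true range of $X$. The next theorem, also unconditional, limits it.

\begin{theo}
Let $\theta>0$ be fixed and sufficiently small, and let $X=q^\theta$. For all large $q$,
\[
\av{|Z_X|^4}\ge(1+15\theta)\cZ,\qquad
\av{|P_X|^4}\av{|Z_X|^4}\ge(1+15\theta)\av{|L(\tfrac12,\chi)|^4}.
\]
\end{theo}

Theorems 1 and 2 are proved in Section 3. In Section 5 we go further under GRH.

\begin{theo}
Assume GRH, and fix $a<8/(4-\pi)=9.319\ldots$. Then \eqref{goal} holds as $X,q\to\infty$ with $X\le(\log q)^a$.
\end{theo}

Our main result, proved in Section 6, reaches the limit set by Theorem 2. Note that $6/\pi-1=0.9098\ldots$.

\begin{theo}
Assume GRH, and let $\varepsilon>0$. There is a set $\mathcal E$ of integers, with $O(Q^{6/\pi-1+\varepsilon})$ elements up to $Q$, such that \eqref{goal} holds as $X,q\to\infty$ with $q\notin\mathcal E$ and $\log X=o(\log q)$. More precisely, for $q\notin\mathcal E$ and $\theta=\log X/\log q\le\theta_0(\varepsilon)$ we have, as $X\to\infty$,
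\[
\av{|P_X|^4}=\cP\big(1+O(\theta^2)+o(1)\big),\qquad
\av{|Z_X|^4}=\cZ\big(1+16\theta+O(\theta^2)+o(1)\big).
\]
\end{theo}

\textbf{Remark 2}.\quad The set $\mathcal E$ does not depend on $X$, and almost all primes lie outside it. We expect that it can be taken to be empty, but we have not proved this.

\medskip
For typical characters we replace $P_X^{\pm2}$ by short Dirichlet polynomials, using the decomposition into blocks of Harper \cite{Ha} and of Radziwi\l\l{} and Soundararajan \cite{RS}. Such methods were first applied to the hybrid product in \cite{He}. The main term then comes from the twisted fourth moment of Gao, Wu and Zhao \cite{GWZ}.

The difficulty lies with the other characters, and is caused by the sharp cut-off at $X$. Let $m=\log q/\log X$. Roughly speaking, if the sum over the primes in $(X^{1-1/K},X]$ is large, then $|Z_X|^4$ may be as large as $K^{4m/\pi}$. Orthogonality bounds the frequency of this event only by about $(Km)^{-m}$. That suffices for Theorem 3, but for Theorem 4 we need a mean value estimate for polynomials of length $q^{4/\pi+\varepsilon}$, with no logarithmic loss. We obtain one for most $q$ by the circle method. The idea comes from work of Friedlander and Goldston \cite{FG} and of Goldston and Y\i ld\i r\i m \cite{GY} on the variance of primes in progressions. As there, it reaches length $q^{4/3-\varepsilon}$, which is enough because $\pi>3$.

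\section{A random model}

Throughout, $\ell=\log X$ and $m=\log q/\ell$, and $0<\delta\le1/100$ is fixed. We assume that $X$ and $m$ are large in terms of all fixed parameters, on which implied constants may depend. The letter $C$ denotes a constant that may change from line to line, and $o(1)$ refers to $X\to\infty$, uniformly in $m$. By \eqref{hybrid} we may take $Z_X=L(\frac12,\chi)/P_X$, and then suppose that $X$ is an integer.

Let the $z(p)$ be independent and uniform on the unit circle for $p\nmid q$, and zero for $p|q$. Extend $z$ completely multiplicatively. If $F$ is a function of the values $\chi(p)$, then $\E F$ denotes its expectation when $\chi$ is replaced by $z$. For a Dirichlet polynomial $F=\sum_{n\le N}f_n\chi(n)$ of length $N\le q^{1-\delta}$ we have
\begin{equation}\label{orth}
\av{|F|^2}=\big(1+O(q^{-\delta/2})\big)\E|F|^2.
\end{equation}
Indeed $\sum^*\chi(n)\overline\chi(n')=\sum_{h|(q,n-n')}\varphi(h)\mu(q/h)$ for $(nn',q)=1$, and for each $h|q$ the terms $n\ne n'$ contribute at most $N\,\E|F|^2$ to $\sum^*|F|^2$.

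Put $\ell_j=2^{-j}\ell$ and $m_j=2^jm$, and let $J$ be the largest integer with $\ell_J\ge\log2$. Define
\[
T(u)=\sum_{n\le e^u}\frac{\Lambda(n)\chi(n)}{\sqrt n\log n}\Big(1-\frac{\log n}u\Big),
\]
and set $S_0=\log P_X-T(\ell_1)$ and $S_j=T(\ell_j)-T(\ell_{j+1})$ for $1\le j\le J$. Then $S_j$ has length $e^{\ell_j}$, and
\[
\sum_{j}S_j=\log P_X,\qquad\sum_{i>j}S_i=T(\ell_{j+1}).
\]
For $\sigma\le1$, a \emph{prime sum of size $\sigma$} is a sum $\sum_pb_p\chi(p)p^{-1/2}$ with $b_p\ll1$ and $\sum|b_p|/p\ll\sigma^2$. The coefficient of $\chi(n)$ in $S_j$ is $O(\Lambda(n)/(\ell_j\sqrt n))$, so $S_j$ differs by $O(1)$ from a prime sum of size $1$.

Let $Y$ be $0$, $\pm\log P_X$, or $T(u)$ with $u\le\ell$. Computing prime by prime,
\begin{equation}\label{mass}
\E|e^{2Y}|^2\ll\prod_{p\le X,\ p\nmid q}\Big(1+\frac4p\Big)\asymp\cP,\qquad\E|P_X|^4\sim\cP.
\end{equation}
The second formula follows from $\E|1-z(p)/\sqrt p|^{-4}=(1+1/p)(1-1/p)^{-3}$ for $p\nmid q$ and Mertens' theorem. Omitting the powers of $p$ beyond $X$ changes the local factor by $O(p^{-1/2}\min(p^{-1},X^{-1/2}))$, and these errors sum to $o(1)$.

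Let $\mu_Y$ be the probability measure with density proportional to $|e^{2Y}|^2$. Under $\mu_Y$ the $z(p)$ are still independent, and have mean $O(p^{-1/2})$. Hence Hoeffding's inequality gives, for a prime sum $B$ of size $\sigma$ and all $r\ge1$,
\begin{equation}\label{subg}
\|B\|_r\ll\sigma\sqrt r,\qquad\|S_j\|_r\ll\sqrt r,\qquad\|e^{|S_j|}\|_r\le e^{Cr}.
\end{equation}
Here and in the next lemma the norms are taken with respect to any of the $\mu_Y$.

Finally, let
\begin{gather*}
V_j=\frac{\delta}{200}2^{3j/4}\lfloor m\rfloor,\qquad e_j(w)=\sum_{0\le n\le20V_j}\frac{w^n}{n!},\\
F_\pm=\prod_{0\le j\le J}e_j(\pm2S_j),\qquad A_j=\prod_{j<i\le J}e_i(2S_i).
\end{gather*}
Since $\sum20V_j\ell_j\le\frac23\delta\log q$, the polynomials $F_\pm$ and $A_j$ have length at most $q^{2\delta/3}$. Each $A_j$ is supported on $\sqrt X$-smooth integers.

\begin{lemm}\label{taylor}
Let $\xi=\prod_{j\in I}e_j(\pm2S_j)e^{\mp2S_j}$, where $I\subseteq\{0,\dots,J\}$. Then $\xi=1+O(e^{-V_0})$ if $|S_j|\le V_j$ for all $j\in I$. Moreover $\|\xi-1\|_8\ll e^{-V_0}$.
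\end{lemm}
\begin{proof}
With $n=\lfloor20V_j\rfloor+1$, the $j$-th factor differs from $1$ by at most $\eta_j=e^{4|S_j|}|2S_j|^n/n!$. This is at most $e^{-V_j}$ when $|S_j|\le V_j$, which gives the first claim. With $r_j=16(j+1)^2$, Cauchy's inequality and \eqref{subg} give
\[
\|\eta_j\|_{r_j}\le e^{Cr_j}(Cr_j/n)^{n/2}\le e^{-V_j}.
\]
Now expand $\prod(1+\eta_j)-1$ and apply H\"older's inequality to each term. As $\sum1/r_j<1/8$, we get $\|\xi-1\|_8\le\prod(1+e^{-V_j})-1\ll e^{-V_0}$.
\end{proof}

We next quote the twisted fourth moment. For $s\in\mathbb C^4$ put $s_*=s_1+s_2-s_3-s_4$ and
\begin{gather*}
L_p(s)=\prod_{i=1,2}\Big(1-\frac{z(p)}{p^{1/2+s_i}}\Big)^{-1}\prod_{j=3,4}\Big(1-\frac{\overline z(p)}{p^{1/2-s_j}}\Big)^{-1},\\
\Phi(s)=\frac{\prod_{i\le2<j}\zeta_q(1+s_i-s_j)}{\zeta_q(2+s_*)},\qquad
d\omega=\frac{\prod_{i<j}(s_i-s_j)^2}{4(2\pi i)^4(s_1s_2s_3s_4)^4}\,ds_1\cdots ds_4,\\
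\Gamma_q(s)=\frac12\sum_{\mathfrak a=0,1}\bigg(\frac{x_{\mathfrak a}(s_3)x_{\mathfrak a}(s_4)}{x_{\mathfrak a}(s_1)x_{\mathfrak a}(s_2)}\bigg)^{1/2},\qquad
x_{\mathfrak a}(w)=\Big(\frac q\pi\Big)^{-w}\frac{\Gamma(\frac{1/2-w+\mathfrak a}2)}{\Gamma(\frac{1/2+w+\mathfrak a}2)}.
\end{gather*}
Here $\zeta_q$ is $\zeta$ without its factors at $p|q$, and $\E L_p(s)$ is the Euler factor of $\Phi(s)$ at $p$. We integrate over the circles $|s_i|=1/\log q$, on which $\Gamma_q(s)=q^{s_*/2}(1+O(1/\log q))$.

\begin{lemm}[Gao, Wu and Zhao]\label{gwz}
If $(h,k)=(hk,q)=1$, then $\av{|L(\frac12,\chi)|^4\chi(h)\overline\chi(k)}$ equals
\[
\oint\Gamma_q(s)\Phi(s)\frac{\E\big[z(h)\overline z(k)\prod_{p|hk}L_p(s)\big]}{\prod_{p|hk}\E L_p(s)}\,d\omega+O\big(q^{-1/20+\varepsilon}(h+k)^{3/10}\big).
\]
\end{lemm}

This is \cite[Theorem 1.1]{GWZ} with the shifts tending to zero. We have combined its six main terms by \cite[Lemma 2.5.3]{CFKRS}, and written its arithmetic factor $(hk)^{-1/2}Y_hY_k$ as a quotient of expectations.

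\textbf{Remark 3}.\quad As is customary, \cite{GWZ} is written out for even characters ($\mathfrak a=0$), the odd case being noted as similar; compare \cite[Section 8.3]{Yo}. We use both cases. With the even case alone, our proofs give the same four theorems for the mean over even primitive characters.

\begin{lemm}\label{density}
There is a random variable $R$ with
\[
\E R=\cZ\big(1+16/m+O(m^{-2})+o(1)\big),\qquad\E|R|^2\ll\cZ^2,
\]
such that every Dirichlet polynomial $F$ of length at most $q^{1/100}$ supported on $X$-smooth integers satisfies
\[
\av{|L(\tfrac12,\chi)|^4|F|^2}=\E\big[|F|^2|P_X|^4R\big]+O\big(q^{-1/30}\E|F|^2\big).
\]
\end{lemm}
\begin{proof}
Put $\Xi(s)=|P_X|^{-4}\prod_{p\le X}L_p(s)$ and
\[
R=\oint\frac{\Gamma_q(s)\Phi(s)}{\prod_{p\le X}\E L_p(s)}\,\Xi(s)\,d\omega.
\]
The formula for the mean follows on expanding $|F|^2$, using Lemma \ref{gwz}, and applying Cauchy's inequality to the error terms.

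For $w\ll1/\log q$, Mertens' estimates give
\[
\prod_{p\le X}(1-p^{-1-w})=\frac{X^w}{e^{\gamma_0}\ell}\big(1+O(m^{-2})+o(1)\big).
\]
Since also $\sum_{p|q}\log p/p\ll\log\log q$, we have on the contour
\[
\frac{\Gamma_q(s)\Phi(s)}{\prod_{p\le X}\E L_p(s)}=\frac{12\cZ}{(\log q)^4}\,\frac{(qX^4)^{s_*/2}}{\prod_{i\le2<j}(s_i-s_j)}\big(1+O(m^{-2})+o(1)\big).
\]
Next, $\log\Xi(s)$ is a sum over $p\le X$ of independent variables of mean zero, which are
\[
\ll\frac{\log p}{\sqrt p\log q}+\min(p^{-1},X^{-1/2}).
\]
The squares of these bounds sum to $O(m^{-2}+X^{-1/2})$. Hence $\E\Xi(s)=1+O(m^{-2}+X^{-1/2})$ and $\E|\Xi(s)|^2\ll1$. Finally we have the residue familiar from the leading term of \eqref{fourth} (see \cite{CFKRS}),
\[
\oint\frac{e^{xs_*/2}\,d\omega}{\prod_{i\le2<j}(s_i-s_j)}=\frac{x^4}{12}.
\]
For $x\ll\log q$ the integral of the absolute value is $O((\log q)^4)$. Taking $x=(1+4/m)\log q$ gives both claims about $R$.
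\end{proof}

\section{Proofs of Theorems 1 and 2}

Let $\cG$ be the set of primitive characters with $|S_j|\le V_j$ for all $j$. We note that $\cZ\gg1$. Indeed, the product in $\cZ$ is $\gg1$ if $X\ge\log q$, and otherwise it is $\gg(\log\log q)^{-4}$ while $m\ge\log q/\log\log q$.

\begin{prop}\label{typical}
We have
\begin{gather*}
\av{|P_X|^41_\cG}=\cP\big(1+O(m^{-2})+o(1)\big),\\
\av{|Z_X|^41_\cG}=\cZ\big(1+16/m+O(m^{-2})+o(1)\big).
\end{gather*}
\end{prop}
\begin{proof}
Write $F_\pm=P_X^{\pm2}\xi_\pm$. By Lemma \ref{taylor} we may replace $|Z_X|^4$ by $|L(\frac12,\chi)|^4|F_-|^2$ on $\cG$. Working under $\mu_{-\log P_X}$, we see from \eqref{mass}, \eqref{subg} and Lemma \ref{taylor} that $\E|F_-|^2$ and $\E|F_-S_j|^2$ are $O(\ell^4)$. So Lemmas \ref{taylor} and \ref{density} and H\"older's inequality give
\begin{gather*}
\av{|L(\tfrac12,\chi)|^4|F_-|^2}=\E[|\xi_-|^2R]+o(1)=\E R+O(e^{-V_0}\cZ)+o(1),\\
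\av{|L(\tfrac12,\chi)|^4|F_-S_j|^2}=\E[|\xi_-S_j|^2R]+o(1)\ll\cZ.
\end{gather*}
Since $0\le1-1_\cG\le\sum_j|S_j/V_j|^2$ and $\sum_jV_j^{-2}\ll m^{-2}$, the second formula follows.

For the first we use \eqref{orth} in place of Lemma \ref{density}, and work under $\mu_{\log P_X}$. This gives $\langle|F_+|^2\rangle=\cP(1+O(e^{-V_0})+o(1))$ and $\langle|F_+S_j|^2\rangle\ll\cP$, and we conclude in the same way.
\end{proof}

Take $\delta=1/100$. Theorem 2 follows from Proposition \ref{typical} and \eqref{fourth}, on discarding the characters outside $\cG$.

For Theorem 1 we have $X\le(\log q)^3$, so $V_0\log V_0\gg\log q$. Apply \eqref{orth} and Lemma \ref{density} to $S_j^{\lfloor V_j\rfloor}$, and use H\"older's inequality with \eqref{subg} and $\E|P_X|^{16}\ll\ell^C$. We obtain
\[
\av{(1+|L(\tfrac12,\chi)|^4)(1-1_\cG)}\ll(\log q)^C\sum_j(C/V_j)^{\lfloor V_j\rfloor}\ll q^{-c_1}
\]
for an absolute $c_1>0$. Trivially $|P_X|^{\pm4}\le\exp(C\sqrt X/\log X)$, and this is at most $q^{c_1/2}$ if $c$ is small enough. So the characters outside $\cG$ contribute $o(1)$ to both moments, and Theorem 1 follows from Proposition \ref{typical}.

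\section{Explicit formulae}

From now on we assume GRH, and write the non-trivial zeros of $L(s,\chi)$ as $\frac12+i\gamma$. For $h>0$ put
\[
\cN(h)=\sum_\gamma\frac{h^2}{h^2+\gamma^2},\qquad D(h)=h\Big|\RE\frac{L'}L(\tfrac12+h,\chi)\Big|.
\]
The Hadamard product gives
\begin{equation}\label{had}
\big|\cN(h)-\tfrac12h\log q\big|=D(h)+O(h\log(2+h)).
\end{equation}
As in \cite[Lemma 1]{S2}, for $u>0$ and $s$ not a zero,
\begin{equation}\label{expl}
\sum_{n\le e^u}\frac{\Lambda(n)\chi(n)}{n^s}(u-\log n)=-u\frac{L'}L(s,\chi)-\Big(\frac{L'}L\Big)'(s,\chi)-\sum_\rho\frac{e^{u(\rho-s)}}{(\rho-s)^2}.
\end{equation}
Here $\rho$ runs over all zeros, including the trivial ones, and $(L'/L)'(s,\chi)=-\sum_\rho(\rho-s)^{-2}$. In the next two proofs we suppose that $L(\frac12,\chi)\ne0$; otherwise one replaces $\frac12$ by $\frac12+it$ and lets $t\to0$.

The effect of the sharp cut-off is contained in
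\[
\Theta=\RE\big(\log P_X-T(\ell)\big)=\frac1\ell\RE\sum_{n\le X}\frac{\Lambda(n)\chi(n)}{\sqrt n}.
\]

\begin{lemm}\label{point}
For $0\le j\le J$ we have
\begin{gather*}
\log|Z_X|\le|\Theta|+O\big(m+D(1/\ell)\big),\\
\log|P_X|\le\RE T(\ell_{j+1})+|\Theta|+O\big(m_j+D(1/\ell_{j+1})\big).
\end{gather*}
\end{lemm}
\begin{proof}
Let $\frac13\le u\le\ell$. Divide \eqref{expl} by $u$, integrate over real $s\ge\frac12$, and use $\RE(L'/L)(\frac12,\chi)=-\frac12\log q+O(1)$. This gives
\[
\log|L(\tfrac12,\chi)|=\RE T(u)+\sum_\gamma g(\gamma u)+O\Big(\frac{\log q}u\Big),
\]
where, on turning the path of integration onto the imaginary axis,
\[
g(y)=\RE\int_{-iy}^{\infty-iy}\frac{e^{-w}}{w^2}dw=-\int_{|y|}^\infty\frac{\sin t}{t^2}dt.
\]
For $0<y\le y'\le\infty$ we have $-\int_y^{y'}t^{-2}\sin t\,dt\le C/(1+y^2)$. Hence both $\log|L(\frac12,\chi)|$ and $\RE T(\ell)$ are at most $\RE T(u)+C\cN(1/u)+O(\log q/u)$. Take $u=\ell$ in the first case and $u=\ell_{j+1}$ in the second, and use \eqref{had}.
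\end{proof}

In what follows $K$ is a power of $2$ with $2\le K\le\sqrt X$, and
\[
B_K=\sum_{X^{1-1/K}<p\le X}\frac{b(p)\chi(p)}{\sqrt p},\qquad b(x)=\frac{\log x}\ell\Big(1-\frac{K\log(X/x)}\ell\Big).
\]
We have $0\le b(p)\le1$. By Mertens' theorem if $K\le\ell$, and the Brun--Titchmarsh inequality otherwise, the sum of $1/p$ over this range is $O(1/K)$. So $B_K$ is a prime sum of size $K^{-1/2}$, and
\begin{equation}\label{triv}
B_K\ll\sqrt X/K.
\end{equation}

\begin{lemm}\label{sharp}
Let $\cD=\sum_{i\ge0}2^{-i}D(2^i/\ell)+\int_1^\infty D(v/\ell)v^{-2}dv$. Then
\[
|\Theta|\le|B_K|+\Big(\frac m\pi+O(1)\Big)\log K+O(m+\cD).
\]
\end{lemm}
\begin{proof}
Let $\Psi(u)$ be the real part of \eqref{expl} at $s=\frac12$. Comparing coefficients,
\[
\Theta=\RE B_K+K\ell^{-2}\big(\Psi(\ell)-\Psi(\ell-\ell/K)\big)+O(1),
\]
where the error comes from higher prime powers. On the other hand $\Psi(u)$ is the sum of $\frac12u\log q+\sum_\gamma(\cos\gamma u-1)/\gamma^2$ and a function whose derivative is bounded for $u\ge1$. Thus $|\Theta|\le|B_K|+O(m)+\sum_\gamma\phi(\gamma\ell)$, where
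\[
\phi(x)=\min\Big(1,\frac1{|x|},\frac{2K}{x^2}\Big)\le\frac2\pi\int_1^K\frac{dv}{v^2+x^2}+\frac2{1+x^2}+\frac{4K}{K^2+x^2}.
\]
For $1\le|x|\le K$ this inequality follows from $\int_0^\infty dv/(v^2+x^2)=\pi/(2|x|)$, and elsewhere it is clear. Therefore
\[
\sum_\gamma\phi(\gamma\ell)\le\frac2\pi\int_1^K\cN(v/\ell)\frac{dv}{v^2}+2\cN(1/\ell)+\frac4K\cN(K/\ell).
\]
By \eqref{had}, $\cN(v/\ell)\le v(m/2+O(1))+D(v/\ell)$ for $v\le X$, and the lemma follows.
\end{proof}

For $0\le j\le J$ define a measure on the primitive characters by
\[
\nu_j(F)=\av{|A_j|^2F}\big/\,\E|e^{2T(\ell_{j+1})}|^2.
\]
In particular $\nu_J(F)=\langle F\rangle$. Let $r\ge0$ be an integer, and let $B$ be a prime sum of size $\sigma$, or one of the $S_i$ with $\sigma=1$. By \eqref{orth}, followed by Lemma \ref{taylor} and \eqref{subg} under $\mu_{T(\ell_{j+1})}$,
\begin{equation}\label{numom}
\nu_j(|B|^{2r})\ll(C\sigma^2r)^r\quad\text{if $B^r$ has length at most $q^{1-2\delta}$.}
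\end{equation}
The case $r=0$ says that $\nu_j(1)\ll1$.

\begin{lemm}\label{expmom}
For fixed $\lambda>0$ we have $\nu_j(e^{\lambda D(h)})\ll1$ and $\nu_j(e^{\lambda\cD})\ll1$, uniformly in $j$ and $h>0$.
\end{lemm}
\begin{proof}
The second bound follows from the first by Jensen's inequality. If $h\ge1$ then $D(h)\ll1$, so let $h<1$. Given $4\le u\le\log q$, put $h'=\max(h,4/u)$. Multiply \eqref{expl} at $s=\frac12+h'$ by $h'/u$, and use \eqref{had}. We find that
\[
D(h')\le|B|+\frac{2\cN(h')}{h'u}+O(1)\le|B|+\frac{D(h')}2+O\Big(\frac{\log q}u\Big),
\]
where $B$ is the prime sum of size $1$ with $b_p=h'p^{-h'}(1-\log p/u)\log p$ for $p\le e^u$. If $h<h'=4/u$, then \eqref{had} and $\cN(h)\le\cN(h')$ give $D(h)\le D(h')+O(\log q/u)$. So in all cases
\[
D(h)\ll|B|+\log q/u.
\]
The choice $u=4$ shows that $D(h)\ll\log q$. For $2\le V\le\frac14\log q$, take $u=\log q/V$ and $r=\lfloor V/2\rfloor$ in \eqref{numom}. This gives $\nu_j(D(h)>CV)\ll(C/V)^{\lfloor V/2\rfloor}$, which suffices.
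\end{proof}

\section{Proof of Theorem 3}

We first reduce both remaining theorems to a bound for the frequency of large values of $B_K$.

\begin{prop}\label{reduce}
Fix $\lambda>4$ and a power of two $K_0\ge2$. Suppose that
\begin{equation}\label{need}
\nu_j(|B_K|>m)\le C^mK^{-\lambda m/\pi}\qquad(0\le j\le J,\ K_0\le K\le\sqrt X).
\end{equation}
Then the formulae of Proposition \ref{typical} hold without the factor $1_\cG$.
\end{prop}
\begin{proof}
Let $K(\chi)$ be the least $K\ge K_0$ with $|B_K|\le m$. It exists by \eqref{triv}, and if $K(\chi)=2K>K_0$ then $|B_K|>m$. Fix $4<\lambda_2<\lambda_1<\lambda$. Summing \eqref{need} over $K$ gives
\begin{equation}\label{Kmom}
\nu_j\big(K(\chi)^{\lambda_1m/\pi}\big)\le e^{O(m)}.
\end{equation}
Since $m$ is large, Lemma \ref{sharp} gives $e^{4|\Theta|}\le K(\chi)^{\lambda_2m/\pi}e^{O(m+\cD)}$.

Let $\mathcal B_j$ be the set of characters for which $j$ is the largest index with $|S_j|>V_j$. These sets partition the complement of $\cG$. Take $r=\lfloor m_j/2\rfloor$ in \eqref{numom}. As $r/V_j^2\ll m_j^{-1/2}$, we get
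\[
\nu_i(\mathcal B_j)\le\exp(-\tfrac15m_j\log m_j)\qquad(0\le i\le J).
\]
On $\mathcal B_j$ we have $|A_j|\asymp|e^{2T(\ell_{j+1})}|$ by Lemma \ref{taylor}. So Lemma \ref{point} and \eqref{mass} yield
\begin{align*}
\av{|P_X|^41_{\mathcal B_j}}&\ll\cP e^{O(m_j)}\nu_j\Big(K(\chi)^{\lambda_2m/\pi}e^{C(\cD+D(1/\ell_{j+1}))}1_{\mathcal B_j}\Big)\\
&\ll\cP e^{O(m_j)}\nu_j(\mathcal B_j)^{(1-\lambda_2/\lambda_1)/2}.
\end{align*}
The last step uses H\"older's inequality, \eqref{Kmom} and Lemma \ref{expmom}. The result is $O(\cP e^{-m_j})$. The same argument with the measure $\nu_J$ gives $\langle|Z_X|^41_{\mathcal B_j}\rangle\ll e^{-m_j}$. Now sum over $j$, and recall that $\cZ\gg1$.
\end{proof}

In Theorem 3 we may suppose that $a>2$. The condition on $a$ says that $(a/2-1)(4/\pi-1)<1$, so we can fix $\lambda>4$ and $\delta$ with
\[
(a/2-1)(\lambda/\pi-1+3\delta)<1-3\delta.
\]
By \eqref{triv}, the left side of \eqref{need} vanishes unless $K\ll\sqrt X/m\le m^{a/2-1+o(1)}$. For such $K$, \eqref{numom} with $r=\lfloor(1-2\delta)m\rfloor$ bounds it by
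\[
C^m(Km)^{-(1-3\delta)m}\le C^mK^{-\lambda m/\pi}.
\]
Theorem 3 now follows from Proposition \ref{reduce}.

\section{Proof of Theorem 4}

Let $\varepsilon>0$ be small, let $\kappa=4/\pi+\varepsilon$, and let $Q<q\le2Q$ with $Q$ large. Suppose that
\begin{equation}\label{ranges}
(\log Q)^2\le X\le Q^\varepsilon,\qquad1/\varepsilon\le K\le\sqrt X,\qquad Q^\kappa\le X^r\le Q^{\kappa+2\varepsilon},
\end{equation}
where $r$ is an integer. Let $A=\sum a_n\chi(n)$ be supported on $\sqrt X$-smooth $n\le Q^\varepsilon$, with coefficients independent of $q$ and $\sum|a_n|^2=1$. With $N=X^rQ^\varepsilon$, write
\[
A\cdot(B_K/r)^r=\sum_{n\le N}f_n\chi(n),\qquad f(\alpha)=\sum_{n\le N}f_ne(n\alpha).
\]
The polynomials $A$ and $B_K$ involve disjoint sets of primes. So, for a suitably large constant $C_0$,
\[
\sum|f_n|^2\le r!\Big(\frac C{Kr^2}\Big)^r\le\Delta:=(C_0/K)^r.
\]
We write $x\preccurlyeq y$ for $x\ll Q^{O(\varepsilon)}y$, with an absolute constant in the exponent. By \eqref{ranges}, each of $X$, $X^{\varepsilon r}$ and $(C\ell)^r$ is $\preccurlyeq1$, and $r\ge1/\varepsilon$. With $c_d(n)$ the Ramanujan sum, put
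\[
G_d(t)=\sum_n\frac{f_n}{n^{1/2+it}}\frac{c_d(n)}{\varphi(d)},\qquad I_d=\int_{-\sqrt X}^{\sqrt X}|G_d(t)|dt.
\]

We need four lemmas. The first three deal with the large values of $f(a/q)$, and the last with the small values.

\begin{lemm}\label{arcs}
There is a number $M\preccurlyeq N^{1/4}K^{-r/2}$ such that
\[
|f(b/d+\beta)|\le M+C|\beta|^{-1/2}I_d
\]
whenever $(b,d)=1$, $d\le\sqrt N$ and $0<|\beta|\le1/(d\sqrt N)$.
\end{lemm}
\begin{proof}
Put $t_0=1+N|\beta|$ and $t_1=Q^\varepsilon t_0$, so that $dt_1\preccurlyeq\sqrt N$. Fix a smooth $W$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. By Mellin inversion,
\begin{gather*}
f(b/d+\beta)=\frac1{2\pi}\int_{-\infty}^\infty\widetilde W(t)\sum_n\frac{f_ne(nb/d)}{n^{1/2+it}}dt,\\
\widetilde W(t)=\int_0^\infty x^{-1/2+it}e(\beta x)W(x/N)dx.
\end{gather*}
The integrals $\int_0^yx^{-1/2+it}e^{\pm ix}dx$ are bounded uniformly in $y$ and $t$, by the second derivative test where $x\asymp|t|$ and the first derivative test for other $x\ge1$. Hence
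\[
\widetilde W(t)\ll\min(N,|\beta|^{-1})^{1/2}\ll(N/t_0)^{1/2}.
\]
Integration by parts gives $\widetilde W(t)\ll_kN^{1/2}(t_0/|t|)^k$, so the range $|t|>t_1$ contributes $O(\Delta^{1/2})$.

Expand $B_K^r$ binomially, taking $j$ factors from the primes dividing $d$ and $r-j$ from the others. Accordingly $n=n_1n_2n_3$, where $n_1$ comes from $A$, $n_2$ from the $j$ factors, and $(n_3,d)=1$. With $d'=d/(d,n_1n_2)$ we have
\[
e(nb/d)=\sum_{\psi\ (\mathrm{mod}\ d')}u_\psi\psi(n_3),\qquad|u_\psi|\le\frac{\sqrt{d'}}{\varphi(d')},\qquad u_{\psi_0}=\frac{\mu(d')}{\varphi(d')}=\frac{c_d(n)}{\varphi(d)},
\]
where $u_\psi$ does not depend on $n_3$. The sum over $n_3$ becomes $\mathfrak b(\psi,t)^{r-j}$, with
\[
\mathfrak b(\psi,t)=\frac1r\sum_{\substack{X^{1-1/K}<p\le X\\p\nmid d}}\frac{b(p)\psi(p)}{p^{1+it}}.
\]
The principal characters together give $G_d(t)$. So the pairs $(\psi_0,t)$ with $|t|\le\sqrt X$ contribute $O(|\beta|^{-1/2}I_d)$. We must bound the contribution of the remaining pairs $(\psi,t)$.

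On GRH, the usual explicit formula gives, for $2\le x\le X$ and $|t|\le Q$,
\[
\sum_{p\le x,\ p\nmid d}\psi(p)p^{-it}\log p=1_{\psi=\psi_0}\frac{x^{1-it}}{1-it}+O(\sqrt x\,\ell\log Q).
\]
Since $r\ell\asymp\log Q$, partial summation yields
\begin{equation}\label{bgrh}
\mathfrak b(\psi,t)\ll\frac{1_{\psi=\psi_0}}{1+|t|\ell}+\ell X^{-1/2+\varepsilon}.
\end{equation}
For the remaining pairs this is $O(\ell X^{-1/2+\varepsilon})$. Let $k$ be the smaller of $\lfloor(r-j)/2\rfloor$ and $\lfloor\log(d't_1)/\ell\rfloor$. The polynomial $\mathfrak b^k$ has length at most $d't_1$, and the squares of its coefficients sum to at most $(CX^{-1+\varepsilon}/K)^k$. We apply the hybrid mean value theorem \cite[Theorem 6.4]{M} to $\mathfrak b^k$, and \eqref{bgrh} to the other $r-j-2k$ factors. Over the remaining pairs with $|t|\le t_1$, this gives
\[
\sum_\psi\int|\mathfrak b(\psi,t)|^{r-j}dt\preccurlyeq d't_1K^{-k}X^{-(r-j)/2}.
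\]
The sum of the absolute values over $n_1$ is $\preccurlyeq1$. That over $n_2$ is $\preccurlyeq X^{-j}$, since $d$ has at most $r$ prime factors above $X^{1-\varepsilon}$. So the contribution of a given $j$ is
\[
\preccurlyeq\Big(\frac N{d't_1}\Big)^{1/2}d't_1K^{-k}X^{-(r+j)/2}\preccurlyeq(d't_1)^{1/2}K^{-k}X^{-j/2}
\]
for some $d'|d$. If $k=\lfloor(r-j)/2\rfloor$, this is $\preccurlyeq N^{1/4}K^{-r/2}(K/X)^{j/2}$. Otherwise $d't_1\le X^{k+1}$, and it is $\preccurlyeq(\sqrt X/K)^k\le(\sqrt X/K)^{r/2}$. Both bounds are at most $N^{1/4}K^{-r/2}$.
\end{proof}

\begin{lemm}\label{major}
We have $\sum_{d\le\sqrt N}\varphi(d)I_d^2\ll\Delta\ell^{-2}\log Q$.
\end{lemm}
\begin{proof}
Write $d=d_1d_2$, where $d_2$ is the part of $d$ composed of primes in $(X^{1-1/K},X]$. Then $G_d=G'_{d_1}G''_{d_2}$, where $G'$ and $G''$ are formed from $A$ and $(B_K/r)^r$ in the same way that $G$ is formed from their product.

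For a prime $p$, the sum $\sum_{k\ge0}c_{p^k}(n)c_{p^k}(n')/\varphi(p^k)$ equals $p^v(1-1/p)^{-1}$ if $p^v$ exactly divides both $n$ and $n'$, and vanishes if their valuations differ. Extending the sum to all $\sqrt N$-smooth $d_1$, we deduce that
\[
\sum_{d_1}\varphi(d_1)|G'_{d_1}(t)|^2\le\prod_{p\le\sqrt N}\Big(1-\frac1p\Big)^{-1}\sum|a_n|^2\ll\log Q.
\]

Let $\eta(t)=(1+|t|\ell)^{-1}+X^{-1/3}$. By \eqref{bgrh} and the trivial bound,
\[
|\mathfrak b(\psi_0,t)|\le\vartheta:=C\min(1/K,\eta(t)),
\]
and $p\vartheta\ge2$ for $p|d_2$. The ratio $|c_{p^v}(p^k)|/\varphi(p^v)$ is $1$ for $k\ge v$, is $1/(p-1)$ for $k=v-1$, and is $0$ otherwise. Expand $B_K^r$ according to the power $p^k$ of each $p|d_2$. If these exponents sum to $j$, the multinomial coefficient is at most $r^j$. Hence
\[
|G''_{d_2}(t)|\le\vartheta^r\prod_{p^v\|d_2}\bigg(\frac{(p\vartheta)^{1-v}}{p-1}+\sum_{k\ge v}(p\vartheta)^{-k}\bigg)\le\frac{C^r\vartheta^{r-\Omega(d_2)}}{d_2},
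\]
where $\Omega$ counts prime factors with multiplicity. Since $d_2\le\sqrt N$, we have $\Omega(d_2)\le\frac{1+\varepsilon}{1-\varepsilon}\cdot\frac r2\le r-6$. Also $\sum_{\Omega(d_2)=i}1/d_2\le(C/K)^i$ and $\vartheta^2\ll\eta(t)/K$. Therefore
\[
\sum_{d_2}\varphi(d_2)|G''_{d_2}(t)|^2\le C^r\sum_{i\le r-6}K^{-i}\Big(\frac{\eta(t)}K\Big)^{r-i}\ll\Delta\,\eta(t)^6.
\]
The lemma follows from Minkowski's inequality and $\int_{|t|\le\sqrt X}\eta(t)^3dt\ll1/\ell$.
\end{proof}

\begin{lemm}\label{farey}
For $d<q$, with the sums over reduced residues, we have
\[
\sums_{a\ (\mathrm{mod}\ q)}\ \sums_{b\ (\mathrm{mod}\ d)}\Big\|\frac aq-\frac bd\Big\|^{-1}\ll\varphi(q)\varphi(d)\log q.
\]
\end{lemm}
\begin{proof}
Put $w=\sqrt{\log q}$. An integer $n\le q$ has $O(\log q)$ prime factors, so
\begin{equation}\label{bigp}
\sum_{p|n,\ p>w}1/p\ll1.
\end{equation}
As $a$ and $b$ run over all residues, $a/q-b/d$ covers each multiple of $1/[q,d]$ modulo $1$ exactly $(q,d)$ times. So the distances up to $y_0=5^w/[q,d]$ contribute $O(qdw)$, which is acceptable.

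Now let $y_0\le y\le\frac12$. For $h|q$ and $k|d$, the same fact shows that there are $2yqd/(hk)+O((q,d))$ pairs with $h|a$, $k|b$ and distance at most $y$. Sieve by the primes up to $w$ and use \eqref{bigp}. The number of reduced pairs at distance at most $y$ is then
\[
\ll y\varphi(q)\varphi(d)+4^w(q,d)\ll y\varphi(q)\varphi(d).
\]
Summing dyadically over $y$ completes the proof.
\end{proof}

\begin{lemm}\label{minor}
For all but $O(Q^{6/\pi-1+O(\varepsilon)})$ moduli $q\in(Q,2Q]$,
\[
\sums_{a\ (\mathrm{mod}\ q)}\min\big(M^2,|f(a/q)|^2\big)\ll\varphi(q)\Delta.
\]
\end{lemm}
\begin{proof}
Let $H(\alpha)=\min\big(M^2,\sup_{|\beta|\le1/N}|f(\alpha+\beta)|^2\big)$. The Sobolev--Gallagher inequality and Parseval's identity give
\[
\int_0^1H\ll\int_0^1\big(|f|^2+N^{-1}|ff'|\big)\ll\Delta,\qquad\text{so}\qquad\int_0^1H^2\ll M^2\Delta\preccurlyeq N^{1/2}\Delta^2.
\]
The Fej\'er kernel of order $\lfloor N/2\rfloor$ is $\gg N$ on $[-1/N,1/N]$. So $\min(M^2,|f|^2)$ is at most a constant times the convolution of $H$ with this kernel. The sum in the lemma is therefore
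\[
\ll\varphi(q)\Delta+E(q),\qquad E(q)=\sum_{0<|h|<N}|\widehat H(h)c_q(h)|.
\]
By $|c_q(h)|\le(q,h)$, Cauchy's inequality and the divisor bound,
\[
\sum_{q\le2Q}E(q)^2\preccurlyeq N\sum_{0<|h|<N}|\widehat H(h)|^2\sum_{q\le2Q}(q,h)\preccurlyeq N^{3/2}Q\Delta^2.
\]
So the number of $q\in(Q,2Q]$ with $E(q)>\varphi(q)\Delta$ is $\preccurlyeq N^{3/2}/Q\preccurlyeq Q^{6/\pi-1}$.
\end{proof}

\begin{prop}\label{long}
For all but $O(Q^{6/\pi-1+O(\varepsilon)})$ moduli $q\in(Q,2Q]$ with $q\not\equiv2\pmod4$,
\[
\av{|A|^2|B_K/r|^{2r}}\ll C^rK^{-r}.
\]
\end{prop}
\begin{proof}
Write each primitive character in terms of Gauss sums, and then extend the sum to all characters. This bounds the left side by
\[
\frac{\varphi(q)}{q\varphi^*(q)}\sums_{a\ (\mathrm{mod}\ q)}|f(a/q)|^2\ll\frac1{\varphi(q)}\sums_{a\ (\mathrm{mod}\ q)}|f(a/q)|^2.
\]
By Dirichlet's theorem, $a/q=b/d+\beta$ as in Lemma \ref{arcs}; here $\beta\ne0$ because $\sqrt N<q$. According as $|f(a/q)|$ exceeds $2M$ or not, we obtain
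\[
|f(a/q)|^2\ll I_d^2/|\beta|+\min\big(M^2,|f(a/q)|^2\big).
\]
By Lemmas \ref{farey} and \ref{major}, the first term sums over $a$ to
\[
\ll\varphi(q)\log q\sum_{d\le\sqrt N}\varphi(d)I_d^2\ll\varphi(q)r^2\Delta.
\]
Lemma \ref{minor} deals with the second term.
\end{proof}

We can now prove Theorem 4. For $X<(\log Q)^2$ it is contained in Theorem 1, so suppose that $(\log Q)^2\le X\le Q^\varepsilon$. Take $\delta=\varepsilon/2$, $K_0\ge1/\varepsilon$ and $r=\lceil\kappa m\rceil$. Then \eqref{ranges} holds for $K_0\le K\le\sqrt X$.

Let $q_0$ be the product of the primes $p|q$ with $p\le\sqrt{\log q}$. Delete from $A_j$ the terms with $(n,q_0)>1$; this does not change its value at any character modulo $q$. The sum of the squares of the remaining coefficients is $\E|A_j|^2$, computed in the model in which $z(p)=0$ only for $p|q_0$. Lemma \ref{taylor} holds equally in that model. Together with \eqref{bigp}, it shows that this sum is $\ll\E|e^{2T(\ell_{j+1})}|^2$, the expectation now being in the original model. We normalize the polynomial and apply Proposition \ref{long}. Unless $q$ is exceptional, we get
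\[
\nu_j(|B_K|>m)\le(r/m)^{2r}\nu_j\big(|B_K/r|^{2r}\big)\le C^mK^{-\kappa m}.
\]
This is \eqref{need} with $\lambda=\pi\kappa>4$.

The polynomial to which Proposition \ref{long} was applied is determined by $X$, $K$, $j$, $\lfloor m\rfloor$, $r$ and $q_0$. There are $\preccurlyeq1$ choices for these integers. Let $\mathcal E$ be the union of the corresponding exceptional sets, as $Q$ runs over the large powers of $2$. It has $O(Q^{6/\pi-1+O(\varepsilon)})$ elements up to $Q$. Theorem 4 follows from Proposition \ref{reduce}, on replacing $\varepsilon$ by a small multiple of itself.

\end{document}
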